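\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}

\begin{document}
\title[Fixed energy scattering with a general link]{Determining asymptotics of potentials and metrics from fixed energy scattering on general conic ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider scattering at one energy on an asymptotically conic manifold of dimension at least three. We prove that the singularities of the scattering matrix determine the asymptotics of a short range potential for every link, except possibly when all geodesics through some open subset of the link are closed with period $2\pi$. For some of these exceptional links uniqueness fails. We also recover the link metric and the full asymptotics of the metric when the link is a surface of non-positive Euler characteristic, has no conjugate points, or belongs to an open dense set.
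\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be the interior of a compact connected manifold $\overline X$ of dimension $n\geq 3$ with connected boundary $Y$. Fix a collar $[0,x_0)_x\times Y$, extend $x$ to a positive function on $X$, and put $r=1/x$. We consider a metric which on the collar has the form
\begin{equation}\label{eq-g}
g=dr^2+r^2h(x),\qquad h(x)\sim h_0+xh_1+x^2h_2+\cdots,
\end{equation}
where $h(x)$ is a smooth family of metrics on $Y$. Every scattering metric in the sense of Melrose \cite{Me} can be written this way, see \cite{JS2,GLT}. The Riemannian manifold $(Y,h_0)$ is called the link.

Let $P=-\Delta_g+V$, where $V\in x^2C^\infty(\overline X)$ is real. For $\la>0$ and $f\in C^\infty(Y)$, the equation $(P-\la^2)u=0$ has exactly one solution which near infinity is of the form
\begin{equation}\label{eq-u}
u=r^{-\frac{n-1}2}\big(e^{-i\la r}f_-+e^{i\la r}f_+\big),\qquad f_\pm\in C^\infty(\overline X),
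\end{equation}
with $f_-|_Y=f$. The scattering matrix is the map $S(\la)f=f_+|_Y$.

We ask for which links $S(\la)$, at a single $\la$, determines the Taylor series at $x=0$ of $V$ or of $h$. For potentials the answer involves the refocusing set of the link,
\[
\cF=\{y\in Y:\ \exp_y(\pi v)\text{ is the same point for all unit }v\in T_yY\}.
\]

\begin{theorem}\label{thm-pot}
Suppose that $\cF$ has empty interior. Let $S_j(\la)$ be the scattering matrices of $-\Delta_g+V_j$, $j=1,2$. If $S_1(\la)-S_2(\la)$ is smoothing for one $\la>0$, then $V_1-V_2=O(x^\infty)$.
\end{theorem}

The hypothesis can fail only if all geodesics through some open subset of $Y$ are closed with period $2\pi$. It holds for \emph{every} metric on $Y$ if $\pi_1(Y)$ is infinite, or if the ring $H^*(Y;\mathbb Q)$ is not generated by one element (Lemma \ref{lm-F}). It is not a necessary condition, as $\R^n$ shows. However, it cannot be dropped: for a round link of radius $1/k$, $k=2,3,\dots$, we give a potential decaying exactly like $r^{-k}$ which has the same $S(\la)$ as the zero potential (Lemma \ref{lm-ex}).

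For metrics we do not assume that the link metric is known. The space of metrics on $Y$ is given the $C^\infty$ topology.

\begin{theorem}\label{thm-met}
There is an open dense set $\cU$ of metrics on $Y$ for which the following holds. Let $(X_j,g_j)$, $j=1,2$, have boundary $Y$, let $g_j=dr^2+r^2h^{(j)}(x)$ near infinity, and let $S_j(\la)$ be the scattering matrix of $-\Delta_{g_j}$. Assume one of the following:
\begin{enumerate}
\item[(i)] $n=3$ and $\chi(Y)\le 0$;
\item[(ii)] $h^{(1)}_0$ has no conjugate points;
\item[(iii)] $h^{(1)}_0\in\cU$.
\end{enumerate}
If $S_1(\la)-S_2(\la)$ is smoothing for one $\la>0$, then $h_0^{(1)}=h_0^{(2)}$. Moreover, after adding an integer multiple of $\pi/\la$ to the coordinate $r$ on $X_1$, we have $h^{(1)}-h^{(2)}=O(x^\infty)$.

If potentials $V_j$ are present and the difference is smoothing for two values of $\la>0$, the same conclusions hold, and also $V_1-V_2=O(x^\infty)$.
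\end{theorem}

The shift of $r$ is unavoidable, because it does not change $S(\la)$. Coefficients which are analytic in $x$ at $x=0$ are determined by these theorems in a neighborhood of infinity. We do not settle the metric problem for every link. For instance, the theorem says nothing about metrics on $S^2$ outside $\cU$.

Let us compare this with earlier work and describe the proofs. Melrose and Zworski \cite{MZ} showed that $S(\la)$ is a Fourier integral operator associated with the geodesic flow of the link at time $\pi$. Joshi and S\'a Barreto \cite{JS1,JS2} found that the leading singularity of $S_1(\la)-S_2(\la)$ is a weighted integral of the first differing Taylor coefficient over geodesic segments of length $\pi$. In \cite{JS1} they inverted this transform for potentials on certain links, including the unit sphere. See also \cite{WY} for $\R^n$. In \cite{JS2} they treated metrics with the same $h_0$ and $h_1$, when the link is the unit sphere, a sphere of irrational radius, or real projective space. Guillarmou, Lassas and Tzou \cite{GLT} met the same transform in classical scattering. They obtained injectivity on functions when, for example, the injectivity radius exceeds $\pi$. They also recovered the Taylor series of the metric, with $h_0$ given, under ergodicity or negative curvature of the link. Vasy and Zachos \cite{VZ} inverted the X-ray transform near infinity when the link has no conjugate points within distance $\pi/2$, but for rapidly decaying functions, whose Taylor series vanish. To our knowledge the problem for a general link has remained open.

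As observed in \cite{JS1,JS2}, an element of the kernel of the transform is invariant, up to sign, under the time $\pi$ map of the geodesic flow. Our approach is to use that this map is symplectic, so that it also preserves the Hamilton vector field of such an element. For a function on $Y$ this field is vertical, which forces geodesics to refocus. For a tensor it gives bounded Jacobi fields and an elliptic estimate. We need no assumption on the interior of $X$.

Section \ref{sec-sca} collects what we need about the scattering matrix and gives the counterexample. The ray transform is studied in Section \ref{sec-ray}, and both theorems are deduced in Section \ref{sec-pf}. Section \ref{sec-beam} contains the computation of the leading singularity.

\section{The scattering matrix}\label{sec-sca}
\subsection{The direct problem}
Let $J(x,y)$ be the ratio of the volume densities of $h(x)$ and $h_0$, and put $\omega=r^{n-1}J$. With $b=\frac12(n-1-x\p_x\log J)$, we have on the collar
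\begin{equation}\label{eq-A}
\begin{gathered}
\omega^{1/2}P\omega^{-1/2}=-\p_r^2+x^2A(x),\\
A(x)=-J^{1/2}\Delta_{h(x)}J^{-1/2}+b^2-b-x\p_xb+x^{-2}V.
\end{gathered}
\end{equation}
The coefficients of $A(x)$ are smooth up to $x=0$. Put $Q(y,\eta)=|\eta|^2_{h_0}$, and let $\phi_t$ be the Hamilton flow of $\sqrt Q$ on $T^*Y\setminus0$. It is homogeneous, it preserves the canonical one-form $\alpha$, and on $S^*Y$ it is the geodesic flow.

We use two known results, see \cite{Me,MZ,HV}.
\begin{enumerate}
\item[(S1)] $S(\la)$ is unitary on $L^2(Y,h_0)$. The outgoing resolvent $R=(P-\la^2-i0)^{-1}$ is bounded from $xL^2(X)$ to $x^{-1}L^2(X)$. The solution \eqref{eq-u} is $u_0-R(P-\la^2)u_0$, where $u_0$ is $\omega^{-1/2}e^{-i\la r}f$ cut off to large $r$.
\item[(S2)] $S(\la)$ is a Fourier integral operator of order zero associated with the graph of $\phi_\pi$ (or of its inverse, depending on sign conventions). It is elliptic, since it is unitary.
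\end{enumerate}
By (S1) and \eqref{eq-A}, the solution \eqref{eq-u} satisfies
\begin{equation}\label{eq-poi}
\|xu\|_{L^2(X)}\le C\|f\|_{C^2(Y)}.
\end{equation}
If $u,v$ are any smooth functions of the form \eqref{eq-u}, with coefficients equal to $u_\pm,v_\pm$ on $Y$, then Green's formula gives
\begin{equation}\label{eq-green}
\langle(P-\la^2)u,v\rangle-\langle u,(P-\la^2)v\rangle=2i\la\big(\langle u_-,v_-\rangle-\langle u_+,v_+\rangle\big).
\end{equation}

For $F\in C^\infty(S^*Y)$ and an integer $k\ge0$, define
\[
I_kF(\rho)=\int_0^\pi(\sin t)^kF(\phi_t\rho)\,dt,\qquad \rho\in S^*Y.
\]
We regard functions on $Y$ as functions on $T^*Y$. Using $h_0$, we regard symmetric $2$-tensors as quadratic forms on the fibers of $T^*Y$.

\begin{lemma}\label{lm-sing}
Consider two operators $-\Delta_{g_j}+V_j$ with the same link. Suppose that for an integer $m\ge1$,
\[
h^{(1)}-h^{(2)}=x^mT+O(x^{m+1}),\qquad V_1-V_2=x^mW+O(x^{m+1}),
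\]
and that $S_1(\la)-S_2(\la)$ is smoothing. If $m\geq2$, then
\begin{equation}\label{eq-sing}
I_{m-2}W-\la^2I_mT=0.
\end{equation}
If $m=1$, so that $W=0$, then $\la I_1T$ takes its values in $4\pi\Z$.
\end{lemma}

For $m\ge2$ this is, in substance, the symbol computation of \cite{JS1,JS2}. We also need $m=1$, so we give a proof for all $m$ in Section \ref{sec-beam}.

\subsection{A counterexample}
\begin{lemma}\label{lm-ex}
Let $k\geq2$ be an integer and $\la>0$. There is a metric \eqref{eq-g} on $\R^n$ whose link is the round sphere of radius $1/k$, and a real $V\in x^kC^\infty\setminus x^{k+1}C^\infty$, such that $-\Delta_g$ and $-\Delta_g+V$ have the same scattering matrix at $\la$.
\end{lemma}
\begin{proof}
Take $g=c(z)^2dz^2$, with $c>0$ smooth and $c=k^{-1}|z|^{1/k-1}$ for $|z|\ge1$. In the coordinates $r=|z|^{1/k}$ and $\theta=z/|z|$, we have $g=dr^2+k^{-2}r^2d\theta^2$. Put $\sigma=c^{(n-2)/2}$. The equation $(-\Delta_g+V-\la^2)u=0$ is equivalent to
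\[
(-\Delta+U+c^2V)(\sigma u)=0,\qquad U=\sigma^{-1}\Delta\sigma-\la^2c^2,
\]
where $\Delta$ is the Euclidean Laplacian. Fix $e\in\R^n\setminus0$ and let $V=c^{-2}\big(U(\cdot+e)-U\big)$. Then $u\mapsto\sigma^{-1}\cdot(\sigma u)(\cdot+e)$ takes solutions for the potential $0$ to solutions for $V$.

Since $|z+e|^2=|z|^2(1+2x^ke\cdot\theta+x^{2k}|e|^2)$, the translation is smooth up to $Y$ and fixes $Y$ pointwise. Near infinity,
\[
r(z+e)-r(z)\in x^{k-1}C^\infty,\qquad \sigma(z+e)/\sigma(z)\in1+x^kC^\infty.
\]
As $k\geq 2$, the form \eqref{eq-u} and both boundary values $f_\pm|_Y$ are preserved. So the scattering matrices agree. The same formula for $|z+e|$ shows that $V$ is smooth up to $Y$, with $V=2\la^2(1-1/k)(e\cdot\theta)x^k+O(x^{k+1})$.
\end{proof}

\section{The ray transform on the link}\label{sec-ray}
In this section $(Y,h_0)$ is a closed connected manifold of dimension $n-1\geq2$, and $G$ is the generator of $\phi_t$. The first lemma is taken from \cite{JS1,JS2}.

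\begin{lemma}\label{lm-per}
If $I_kF=0$, then $F\circ\phi_\pi=(-1)^kF$.
\end{lemma}
\begin{proof}
Integration by parts gives $(G^2+k^2)I_kF=k(k-1)I_{k-2}F$ for $k\ge2$. Hence $I_0F=0$ if $k$ is even, and $I_1F=0$ if $k$ is odd. Finally, $GI_0F=F\circ\phi_\pi-F$ and $(G^2+1)I_1F=F\circ\phi_\pi+F$.
\end{proof}

\subsection{Functions}
For $\eta\in T_y^*Y\setminus0$, let $E_y(\eta)\in Y$ be the base point of $\phi_\pi(y,\eta)$. The map $E_y$ is homogeneous of degree zero. It is constant exactly when $y\in\cF$.

\begin{lemma}\label{lm-focus}
Suppose that $\zeta\in T_y^*Y\setminus0$ and that $dE_y(\eta)\zeta=0$ for all $\eta\ne0$. Then $y\in\cF$.
\end{lemma}
\begin{proof}
If $\eta\notin\R\zeta$, the line $\eta+\R\zeta$ misses the origin, and $E_y$ is constant on it. Thus
\[
E_y(\eta)=E_y(\eta+t\zeta)=E_y(t^{-1}\eta+\zeta)\longrightarrow E_y(\zeta)\quad\text{as }t\to+\infty.
\]
Such $\eta$ are dense because $\dim Y\ge2$.
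\end{proof}

\begin{lemma}\label{lm-fun}
Let $W\in C^\infty(Y)$ be real, with $I_kW=0$. Then $\{dW\neq0\}\subset\cF$. If $\cF$ has empty interior, then $W=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lm-per} and homogeneity, $W\circ\phi_\pi=\pm W$ on $T^*Y\setminus0$. Since $\phi_\pi$ is symplectic, $d\phi_\pi$ maps the Hamilton field $H_W$ to $\pm H_W$. This field is vertical, and on the fiber $T_y^*Y$ it is the constant $-dW(y)$. Projecting to $Y$ gives $dE_y(\eta)\,dW(y)=0$ for all $\eta\neq0$, so Lemma \ref{lm-focus} proves the first claim. If $\cF$ has empty interior, the open set $\{dW\ne0\}$ is empty. Then $W$ is constant, and $I_kW=0$ forces $W=0$.
\end{proof}

\begin{lemma}\label{lm-F}
If $\cF\neq\emptyset$, then $\pi_1(Y)$ is finite, $H^*(Y;\mathbb Q)$ is generated by one element, and $\phi_{2\pi}$ has a fixed point. Over the interior of $\cF$, the map $\phi_{2\pi}$ is the identity.
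\end{lemma}
\begin{proof}
Let $y\in\cF$ and $E_y\equiv y'$. Then $\phi_\pi$ restricts to an embedding $\Phi:S_y^*Y\to S_{y'}^*Y$ of connected spheres of equal dimension, which must be a diffeomorphism. Reversing the geodesics shows that $E_{y'}\equiv y$. So all geodesics from $y$ return to $y$ at time $2\pi$. By the theorem of B\'erard-Bergery \cite{BB}, a manifold of dimension at least two with such a point has the two stated topological properties.

If $\Phi(-\eta)\neq-\Phi(\eta)$ for all $\eta$, then normalizing $\Phi(\eta)+t\Phi(-\eta)$, $0\le t\le 1$, gives a homotopy from $\Phi$ to an even map. This is impossible, since even maps have even degree. Hence $\phi_\pi(y,-\eta)=-\phi_\pi(y,\eta)$ for some $\eta$. The left side is $-\phi_{-\pi}(y,\eta)$, so $\phi_{2\pi}$ fixes $(y,\eta)$.

Over the interior of $\cF$, the map $\phi_{2\pi}$ preserves every fiber and preserves $\alpha=\eta\cdot dy$. It is therefore the identity there.
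\end{proof}

Lemma \ref{lm-fun} does not extend to tensors. On the sphere of radius $3/4$ we have $\cF=\emptyset$. Yet for a spherical harmonic $p$ of degree three, the tensor $T=\nabla^2p+\frac{16}9p\,h_0$ has the form $a\cos(4t+t_0)$ along each geodesic, and so $I_2T=0$. For tensors we establish the following two properties by other means.
\begin{enumerate}
\item[(A)] For every $k\geq0$, $I_k$ is injective on smooth symmetric $2$-tensors.
\item[(B)] No other metric on $Y$ has the same map $\phi_\pi$ on $T^*Y\setminus 0$.
\end{enumerate}

\subsection{Links with enough rays}
Call $\rho\in S^*Y$ a \emph{ray direction} if its geodesic lifts to a ray in the universal cover $\widetilde Y$, that is, to a geodesic minimizing on $[0,\infty)$. We say that $h_0$ has \emph{enough rays} if, for a dense set of $y$, no nonzero homogeneous polynomial on $T_y^*Y$ vanishes at all ray directions.

\begin{lemma}\label{lm-rays}
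Metrics without conjugate points have enough rays. So do all metrics on surfaces with $\chi(Y)\le0$.
\end{lemma}
\begin{proof}
If there are no conjugate points, every geodesic of $\widetilde Y$ minimizes. For a surface it is enough to find infinitely many rays from each $y\in\widetilde Y$, and we may assume that $Y$ is orientable. In genus at least two, $\widetilde Y$ is quasi-isometric to the hyperbolic plane. Each point of its boundary circle is then the endpoint of a ray from $y$, see \cite[Chapter III.H.3]{BH}.

On a torus, a shortest closed geodesic in any nontrivial homotopy class lifts to globally minimizing geodesics \cite{He}. Choose two disjoint lifts bounding a strip that contains $y$. A minimizing segment with endpoints in the strip stays in it, since otherwise it would cross one of the two lifts twice. A limit of such segments from $y$ is a ray in the strip. Strips with different rational slopes have bounded intersection, so they give different rays.
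\end{proof}

\begin{lemma}\label{lm-kill}
Suppose that $h_0$ has enough rays. If a real smooth symmetric $2$-tensor $T$ satisfies $T\circ\phi_{2\pi}=T$, then $GT=0$. Consequently {\rm(A)} holds.
\end{lemma}
\begin{proof}
Put $F=T|_{S^*Y}$ and $F'=GF$. For $u\in C^\infty(S^*Y)$, define a section $Z_u$ of the contact bundle $\ker\alpha$ by requiring $du=d\alpha(\cdot,Z_u)$ on $\ker\alpha$. Let $\Pi=d\alpha(Z_{F'},Z_F)$ and $\mu=\alpha\wedge(d\alpha)^{n-2}$. Then
\[
\Pi\mu=(n-2)\,dF'\wedge dF\wedge\alpha\wedge(d\alpha)^{n-3},\qquad dF\wedge(d\alpha)^{n-2}=(GF)\mu.
\]
Stokes' theorem for the form $F'dF\wedge\alpha\wedge(d\alpha)^{n-3}$ gives
\begin{equation}\label{eq-stokes}
\int_{S^*Y}\Pi\,\mu=(n-2)\int_{S^*Y}(GF)^2\mu.
\end{equation}
We will show that $\Pi=0$.

First, $\Pi$ is polynomial on each fiber. The extensions of $F$ and $F'$ that are homogeneous of degree zero are $Q^{-1}T$ and $\frac12Q^{-3/2}\{Q,T\}$. Their differentials annihilate the radial field, so their Poisson bracket equals $\pm\Pi$ on $S^*Y$. This bracket is $Q^{-7/2}$ times a homogeneous polynomial in $\eta$ of degree six.

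Next, $\Pi$ vanishes at each ray direction $\rho$. The fields $Z_F$ and $Z_{F'}$ are invariant under $\phi_{2\pi}$. Hence $d\phi_tZ_F(\rho)$ and $d\phi_tZ_{F'}(\rho)$ are bounded in $t$. They correspond to bounded normal Jacobi fields $J_1,J_2$, whose Wronskian $w=\langle J_1,\dot J_2\rangle-\langle\dot J_1,J_2\rangle$ is $\pm\Pi(\rho)$. That $w=0$ is a version of a classical fact about bounded Jacobi fields (compare \cite{Eb}), which we check directly. Let $\chi\in C_c^\infty(0,\infty)$ be real and let $\beta\in\R$. The index form of a ray is nonnegative. By the Jacobi equation, its Hermitian extension takes on $\chi e^{i\beta t}(J_1+iJ_2)$ the value
\[
\int_0^\infty\Big((\dot\chi^2+\beta^2\chi^2)(|J_1|^2+|J_2|^2)+2\beta w\chi^2\Big)dt.
\]
Replace $\chi(t)$ by $\chi(t/R)$ and let $R\to\infty$. We get $C\beta^2+2\beta w\ge0$ for all $\beta$, so $w=0$.

Since there are enough rays, $\Pi=0$ everywhere, and \eqref{eq-stokes} gives $GT=0$. Finally, if $I_kT=0$, then $T\circ\phi_{2\pi}=T$ by Lemma \ref{lm-per}. Thus $T$ is constant along the flow, and $0=I_kT=T\int_0^\pi(\sin t)^kdt$.
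\end{proof}

\begin{lemma}\label{lm-link}
If $h_0$ has enough rays, then {\rm(B)} holds.
\end{lemma}
\begin{proof}
Let $Q'$ and $\phi'_t$ belong to a second metric with $\phi'_\pi=\phi_\pi$. Then $Q'\circ\phi_\pi=Q'$, so $\{Q,Q'\}=0$ by Lemma \ref{lm-kill}. The Hamilton flow of $K=\sqrt Q-\sqrt{Q'}$ is therefore $\kappa_s=\phi_s\phi'_{-s}$. It preserves $S^*Y$, commutes with $\phi_t$, and satisfies $\kappa_\pi=\mathrm{Id}$.

Lift the flows to the connected manifold $S^*\widetilde Y$. There $\kappa_\pi$ is induced by a deck transformation of $\widetilde Y$, so it commutes with $\eta\mapsto-\eta$. Since $K$ is even, this involution also conjugates $\kappa_\pi$ to $\kappa_{-\pi}$. Hence $\kappa_{2\pi}=\mathrm{Id}$ on $S^*\widetilde Y$.

Let $\rho$ be a ray direction and write $\phi_t\kappa_s\rho=(y(s,t),\eta(s,t))\in S^*\widetilde Y$. This is $2\pi$-periodic in $s$, and
\[
\p_ty=\eta^\sharp,\qquad |\p_sy|\le C,\qquad \langle\eta,\p_sy\rangle=K(\rho).
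\]
The last equation is Euler's identity for $K$, which both flows conserve. We now use a calibration argument. Given $R>0$, smooth the distance from $y(0,0)$ to obtain a function $\delta$ that differs from it by at most $1$ and satisfies $|d\delta|\le1$ on the compact set $y([0,2\pi]\times[0,R])$. The curve $y(s,\cdot)$ stays within distance $2\pi C$ of the ray. So $\delta(y(s,R))-\delta(y(s,0))\geq R-C'$, with $C'$ independent of $R$ and $s$. It follows that
\[
\int_0^R|\eta-d\delta|^2dt\le2\int_0^R\big(1-\langle d\delta,\p_ty\rangle\big)dt\le2C'.
\]
On the other hand, $\int_0^{2\pi}\langle\eta-d\delta,\p_sy\rangle\,ds=2\pi K(\rho)$ for each $t$. Integrating over $[0,R]$ and using the Cauchy--Schwarz inequality, we get $R|K(\rho)|\le C\sqrt{2C'R}$. Thus $K(\rho)=0$. So $Q-Q'$ vanishes at all ray directions, and therefore everywhere.
\end{proof}

\subsection{Generic links}
\begin{lemma}\label{lm-gen}
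Properties {\rm(A)} and {\rm(B)} hold on an open dense set $\cU$ of metrics on $Y$.
\end{lemma}
\begin{proof}
Let $\cP_\pm$ be the space of fiberwise quadratic forms $T$ on $T^*Y$, with real $H^1$ coefficients, such that $T\circ\phi_\pi=\pm T$. Define $\cU$ by three conditions:
\begin{enumerate}
\item[(a)] $\cF=\emptyset$.
\item[(b)] $\cP_+=\R Q$ and $\cP_-=0$.
\item[(c)] There is a nondegenerate closed geodesic whose Poincar\'e map either has an eigenvalue off the unit circle, or is elliptic, without resonances of order at most four, with a nonzero cubic term in its Birkhoff normal form.
\end{enumerate}
Lemma \ref{lm-per} and (b) give (A). If $Q'$ has the same time $\pi$ map as $Q$, then $Q'\in\cP_+$. So $Q'=c^2Q$ with $c>0$, and $\phi_{(c-1)\pi}=\mathrm{Id}$. The Poincar\'e map in (c) has infinite order, so $c=1$. This is (B).

\emph{Openness.} Conditions (a) and (c) are open. Assume (a) and let $T\in\cP_\pm$, so that $d\phi_\pi$ maps $H_T$ to $\pm H_T$ almost everywhere. At $(y,\eta)\in S^*Y$, the horizontal part of $H_T$ is bounded by $C|T(y)|$. Its vertical part is $-(\nabla T)(\eta)$, where $(\nabla T)(\eta)$ is the covector $v\mapsto(\nabla_vT)(\eta)$. Projecting to $Y$, we obtain
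\[
|dE_y(\eta)(\nabla T)(\eta)|\le C\big(|T(y)|+|T(E_y(\eta))|\big).
\]
As $\phi_\pi$ preserves the Liouville measure $\mu$,
\begin{equation}\label{eq-dir}
\int_{S^*Y}|dE_y(\eta)(\nabla T)(\eta)|^2\mu\le C\|T\|_{L^2}^2.
\end{equation}
The left side is a first order Dirichlet form on $Y$. Its principal symbol at $\zeta\in T_y^*Y$, evaluated on a quadratic form $\tau$, is
\[
\int_{S_y^*Y}|dE_y(\eta)\zeta|^2\,|\tau(\eta)|^2d\eta.
\]
If $\zeta\ne0$, the first factor is positive on a nonempty open set, by (a) and Lemma \ref{lm-focus}. If $\tau\neq0$, the second is positive on a dense set. So the symbol is positive definite. G\aa rding's inequality and \eqref{eq-dir} give $\|T\|_{H^1}\le C\|T\|_{L^2}$. The constant is uniform for nearby metrics, since the coefficients depend continuously on the metric.

Suppose that metrics violating (b) converge to $h_0\in\cU$. After passing to a subsequence and fixing the sign, choose elements of their spaces $\cP_\pm$ with unit $L^2$ norm, orthogonal to the respective $Q$ if the sign is $+$. By the estimate and Rellich's theorem, a subsequence converges in $L^2$, and weakly in $H^1$. The limit contradicts (b) for $h_0$.

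\emph{Density.} We use three genericity theorems. By Kruglikov and Matveev \cite{KM}, the metrics whose only quadratic first integrals are the multiples of $Q$ contain an open dense set. By Klingenberg and Takens \cite{KT}, an arbitrarily small change of metric puts the $3$-jet of the Poincar\'e map of a given closed geodesic into any prescribed open dense conjugation invariant set of symplectic jets. Closed geodesics always exist, so (c) is dense. Finally, the metrics with only nondegenerate closed geodesics are dense \cite{An}, and they have countably many periods. It is thus enough to approximate a metric $h_0$ which has all three properties.

Consider $c^2h_0$, whose flow is $\phi_{t/c}$. It satisfies (c). For all but countably many $c>0$ it has no geodesic of period $2\pi$, so it satisfies (a) by Lemma \ref{lm-F}. The unitary group induced by $\phi_t$ on the separable space $L^2(S^*Y)$ has only countably many eigenfrequencies. So, again for all but countably many $c$, none of them lies in $c\Z\setminus0$. Fix such a $c$, and let $T\in\cP_\pm$ for $c^2h_0$. The function $t\mapsto T\circ\phi_t$ has period $2\pi/c$, and its Fourier coefficients are eigenfunctions with frequencies in $c\Z$. Hence $GT=0$. This is the Killing equation, whose symbol is injective. So $T$ is smooth, and it is a multiple of $Q$, necessarily zero if the sign is $-$. This proves (b) for values of $c$ arbitrarily close to $1$.
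\end{proof}

\section{Proof of Theorems \ref{thm-pot} and \ref{thm-met}}\label{sec-pf}
\begin{proof}[Proof of Theorem \ref{thm-pot}]
If the conclusion fails, then $V_1-V_2=x^mW+O(x^{m+1})$ with $m\geq2$ and $W\ne0$. Lemma \ref{lm-sing} with $T=0$ gives $I_{m-2}W=0$. This contradicts Lemma \ref{lm-fun}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-met}]
By Lemmas \ref{lm-rays}--\ref{lm-gen}, $h_0^{(1)}$ satisfies (A) and (B) in each of the three cases. We use nothing else about the link.

{\bf Step 1:} By (S2), the wave front set of the kernel of $S_j(\la)$ determines the time $\pi$ map of $h_0^{(j)}$. These two maps therefore agree. By (B), $h_0^{(1)}=h_0^{(2)}=h_0$.

{\bf Step 2:} Let $T=h_1^{(1)}-h_1^{(2)}$. Since $S^*Y$ is connected, Lemma \ref{lm-sing} gives $I_1T=4c$ for a constant $c\in(\pi/\la)\Z$. As $I_1h_0=2$, property (A) yields $T=2ch_0$. On $X_1$, pass to the coordinate $\tilde r=r+c=1/\tilde x$. The metric keeps the form \eqref{eq-g}, with $h^{(1)}$ replaced by
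\[
(1-c\tilde x)^2\,h^{(1)}\Big(\frac{\tilde x}{1-c\tilde x}\Big)=h_0+\tilde x\big(h_1^{(1)}-2ch_0\big)+O(\tilde x^2).
\]
The scattering matrix is multiplied by $e^{-2i\la c}=1$. When two energies are given, this holds at both, because $c$ is determined by $T$. So we may assume that $h^{(1)}-h^{(2)}=O(x^2)$.

{\bf Step 3:} Suppose that $h^{(1)}-h^{(2)}$ and $V_1-V_2$ are $O(x^m)$ for some $m\geq2$, and let $T,W$ be their coefficients of $x^m$. If there are no potentials, \eqref{eq-sing} reads $I_mT=0$, and $T=0$ by (A). In the second case \eqref{eq-sing} holds for two values of $\la^2$. Then $I_mT=0$ and $I_{m-2}(Wh_0)=I_{m-2}W=0$, so (A) gives $T=0$ and $W=0$. The theorem follows by induction on $m$.
\end{proof}

\section{The leading singularity}\label{sec-beam}
It remains to prove Lemma \ref{lm-sing}. We test the scattering matrices on a Gaussian beam that follows a geodesic of the cone far from its vertex. In a rescaled inverse radial variable this geodesic has a compact parameter interval, so the usual construction of beams \cite{Ra} applies all the way to infinity.

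\begin{proof}[Proof of Lemma \ref{lm-sing}]
{\bf Step 1: Rescaling.} For small $\ep>0$ put $x=\ep\la s$, so that $\la r=1/(\ep s)$. Write $P_j=-\Delta_{g_j}+V_j$ and $D_s=-i\p_s$. By \eqref{eq-A},
\begin{equation}\label{eq-L}
\omega_j^{1/2}(P_j-\la^2)\omega_j^{-1/2}=\la^2s^2L_j,\qquad L_j=\ep^2D_ss^2D_s+\ep^2A_j(\ep\la s)-s^{-2}.
\end{equation}
Both $L_j$ have the semiclassical principal symbol $\ell=s^2\tau^2+Q(y,\eta)-s^{-2}$. Fix $\rho\in S^*Y$, and let $\gamma(t)$ be the base point of $\phi_t\rho$. The curve
\[
s=\sin t,\qquad\tau=\frac{\cos t}{\sin^2t},\qquad(y,\eta)=\phi_t\rho,\qquad 0<t<\pi,
\]
lies in $\{\ell=0\}$ and is an integral curve of $\frac12H_\ell$.

By \eqref{eq-A}, $A_1-A_2=x^mB(x)+x^{-2}(V_1-V_2)$. Here $B(x)$ is a smooth family of second order operators, and $B(0)$ has principal symbol $-T$. So $\ep^{-m}(L_1-L_2)$ is a semiclassical differential operator in $y$, with coefficients smooth up to $s=0$ and $\ep=0$. Along the curve its principal symbol is
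\begin{equation}\label{eq-q}
q(t)=(\la\sin t)^{m-2}W(\gamma(t))-(\la\sin t)^mT(\phi_t\rho),
\end{equation}
where the first term is absent if $m=1$.

The curve $(\sin t,\gamma(t))$ is immersed, and it is transversal to $\{s=0\}$ at both ends. Choose a tube $\Omega=[0,\pi]\times\{z\in\R^{n-1}:|z|<z_0\}$ and a local diffeomorphism $\iota:\Omega\to[0,\infty)\times Y$ with $\iota(t,0)=(\sin t,\gamma(t))$. We arrange that $s=\sin t$ near the two ends and that $s>0$ for $0<t<\pi$. Let $\psi$ be a real function on $\Omega$, smooth for $0<t<\pi$, equal to $-1/s$ near $t=0$ and to $1/s$ near $t=\pi$. Pull $L_j$ back to $\Omega$ and put $\widehat L_j=e^{-i\psi/\ep}L_je^{i\psi/\ep}$. Near the ends,
\[
\widehat L_j=\ep^2D_ss^2D_s\pm2\ep D_s+\ep^2A_j(\ep\la s),
\]
with the upper sign at $t=0$. Thus the coefficients of $\widehat L_j$ are smooth on all of $\Omega$, and its principal symbol $\hat\ell$ is real. The corresponding bicharacteristic is smooth on $[0,\pi]$, because its $\tau$ component near the ends is $\mp(1\pm\cos t)^{-1}$.

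{\bf Step 2: The beams.} The Gaussian beam construction \cite{Ra} along this bicharacteristic gives a phase $\varphi\in C^\infty(\Omega)$, the same for $j=1,2$, with the following properties. On the axis $z=0$, $\varphi$ is real and $d\varphi$ is the covector of the bicharacteristic. Also, after shrinking $z_0$,
\[
\operatorname{Im}\varphi\geq c|z|^2\ \text{ for some }c>0,\qquad\hat\ell(d\varphi)=O(|z|^\infty).
\]
Expand $e^{-i\varphi/\ep}\widehat L_je^{i\varphi/\ep}\sim\hat\ell(d\varphi)+\sum_{k\geq1}\ep^kL_{j,k}$. The operator $L_{j,1}$ has order one, and on the axis it equals $-2i\p_t+c_j(t)$. By Step 1, $L_{1,k}=L_{2,k}$ for $k<m$, and $L_{1,m}-L_{2,m}$ is multiplication by a function equal to $q$ on the axis.

Fix $N>m+n+2$. The transport equations
\begin{equation}\label{eq-tr}
\sum_{l=0}^kL_{j,k+1-l}\,a_{j,l}=O(|z|^\infty),\qquad0\le k\le N,
\end{equation}
are linear ordinary differential equations for the Taylor coefficients in $z$. We solve them with amplitudes supported in $|z|\le z_0/2$. At $t=0$ we take $a_{j,0}$ to be a fixed cutoff equal to $1$ near $z=0$, and $a_{j,k}=0$ for $k\geq1$. Then $a_{j,0}$ does not vanish on the axis, and we may take $a_{1,k}=a_{2,k}$ for $k\le m-2$. Put $\delta=a_{1,m-1}-a_{2,m-1}$. Comparing the equations \eqref{eq-tr} for $k=m-1$ on the axis, we find
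\begin{equation}\label{eq-delta}
\frac{\delta(\pi,0)}{a_{2,0}(\pi,0)}=
\begin{cases}
-\frac i2\int_0^\pi q\,dt,&m\geq2,\\[3pt]
\exp\big(-\frac i2\int_0^\pi q\,dt\big)-1,&m=1.
\end{cases}
\end{equation}
With $a_j=\sum_{k\le N}\ep^ka_{j,k}$, we have $\widehat L_j(e^{i\varphi/\ep}a_j)=O(\ep^{N+2})$ uniformly on $\Omega$. Define
\[
u_j=\omega_j^{-1/2}\,\iota_*\big(e^{i(\psi+\varphi)/\ep}a_j\big),
\]
where $\iota_*$ sums over the boundedly many preimages. For small $\ep$ this is a smooth function on $X_j$ supported in the collar. It has the form \eqref{eq-u}. Its incoming coefficient on $Y$ is $w_-=e^{i\varphi/\ep}a_j|_{t=0}$, which does not depend on $j$. Its outgoing coefficient is $w_{j,+}=e^{i\varphi/\ep}a_j|_{t=\pi}$. By \eqref{eq-L}, $|(P_j-\la^2)u_j|\le C\ep^Nr^{-2}\omega_j^{-1/2}$, and therefore
\[
\|r(P_j-\la^2)u_j\|_{L^2(X_j)}\le C\ep^N.
\]

{\bf Step 3: Comparison.} For $f\in C^\infty(Y)$, let $v_j$ be the exact solution with outgoing coefficient $f$. It is the complex conjugate of the solution with incoming coefficient $\bar f$, so it satisfies \eqref{eq-poi}. Its incoming coefficient is $S_j(\la)^*f$. Applying \eqref{eq-green} to $u_j$ and $v_j$ gives
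\[
|\langle S_j(\la)w_--w_{j,+},f\rangle|\le C\ep^N\|f\|_{C^2}.
\]
At its center, the phase of $w_-$ has differential $\rho\neq0$. Since $S_1(\la)-S_2(\la)$ has a smooth kernel, non-stationary phase gives $(S_1(\la)-S_2(\la))w_-=O(\ep^\infty)$. Now take $f=w_{2,+}$, whose $C^2$ norm is $O(\ep^{-2})$. We obtain
\[
\langle w_{1,+}-w_{2,+},w_{2,+}\rangle=O(\ep^{N-2}).
\]
By Laplace's method, the left side equals
\[
\ep^{m-1+\frac{n-1}2}\Big(c'\,\delta(\pi,0)\,\overline{a_{2,0}(\pi,0)}+o(1)\Big)
\]
with $c'>0$. By the choice of $N$, $\delta(\pi,0)=0$. Since $\rho$ was arbitrary, \eqref{eq-q} and \eqref{eq-delta} give both assertions of the lemma.
\end{proof}

\end{document}
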